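\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
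\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Doubly transitive Manin--Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\calS\subseteq\Qbar$ is special if every irreducible variety in $\Aff^n_\C$ with a dense set of points from $\calS^n$ is cut out by equations $x_i=x_j$ and $x_i=s$. Bary-Soroker and Kadets proved that $\calS$ is special if its elements have growing degree, alternating or symmetric Galois groups, and almost disjoint splitting fields. We show that it is enough for the Galois groups to be doubly transitive and the splitting fields to be distinct, provided that affine groups of each dimension occur only finitely often. In particular triple transitivity suffices, whereas double transitivity alone does not. The proof determines exactly which families of doubly transitive Galois groups allow a relation of bounded degree among boundedly many conjugates: the only source is affine groups of bounded dimension, and these arise from division points on abelian varieties.
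\end{abstract}
\maketitle

\section{Introduction}

Theorems of Manin--Mumford type say that an algebraic relation which holds for many tuples of distinguished numbers has a structural reason. The prototype is due to Ihara, Serre, and Tate \cite{Lan65}:
\begin{quote}\it
An irreducible curve in $\mathbb G_m^2$ with infinitely many torsion points is a translate of a subtorus by a torsion point.
\end{quote}
Laurent \cite{Lau84} and Raynaud \cite{Ray83} proved the corresponding statements for all subvarieties of tori and of abelian varieties. Recently Bary-Soroker and Kadets \cite{BSK26} gave Galois-theoretic conditions under which there are no relations except the obvious ones. We use their terminology.

\begin{definition}
A set $\calS\subseteq\Qbar$ is \emph{special} if, for every $n$ and every $B\subseteq\calS^n$, each irreducible component of the Zariski closure of $B$ in $\Aff^n_\C$ is defined by equations of the form $x_i=x_j$ and $x_i=s$ with $s\in\calS$.
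\end{definition}

For $\alpha\in\Qbar$, write $L_\alpha$ for the Galois closure of $\Q(\alpha)$, and $G_\alpha$ for its Galois group, acting on the conjugates of $\alpha$.

\begin{theorem*}[Bary-Soroker and Kadets {\cite{BSK26}}]
Suppose that $\calS\subseteq\Qbar$ has finitely many elements of each degree, that $G_\alpha$ is alternating or symmetric for all but finitely many $\alpha\in\calS$, and that $[L_\alpha\cap L_\beta:\Q]\le2$ for all but finitely many nonconjugate pairs in $\calS$. Then $\calS$ is special.
\end{theorem*}

They apply this criterion to random polynomials and to several classical families, among them the Laguerre polynomials, first treated by Binyamini, Kiro, and Pila. Work of Deng \cite{Den26} and Nguyen-Dang \cite{ND26} on Legendre and Jacobi polynomials has since provided more families to which it applies. Our aim is to improve the criterion itself.

The proof in \cite{BSK26} uses the alternating group to show that a number has large degree over any bounded number of its conjugates. This breaks down for smaller groups. For instance, if $G_\alpha=\PGL_2(p)$ acting on the projective line, then any three conjugates generate $L_\alpha$. We show that the conclusion survives. Here is an example.

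\begin{theorem}\label{thm:isog}
For each prime $p\ge11$ let $E_p$ be any semistable elliptic curve over $\Q$. Then
\[
\calS=\{j(E_p/C): p\ge 11,\ C\subset E_p\text{ a subgroup of order }p\}
\]
is special.
\end{theorem}

When all the $E_p$ are the same curve, this belongs to the circle of results of Habegger and Pila on Hecke orbits \cite{HP12}. Here the curves may vary, with no restriction on their heights.

To state the general criterion, recall that a doubly transitive group is either almost simple or \emph{affine}. In the second case it has degree $p^k$ and lies between $\F_p^k$ and $\AGL_k(p)$, and we call $k$ its \emph{dimension}.

\begin{definition}
We say that $\calS\subseteq\Qbar$ satisfies (DT) if it has the following properties.
\begin{enumerate}
\item {\it Growing degree:} $\calS$ has finitely many elements of each degree.
\item {\it Double transitivity:} $G_\alpha$ is doubly transitive for all but finitely many $\alpha\in\calS$, and for each $k$ it is affine of dimension $k$ for only finitely many $\alpha\in\calS$.
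\item {\it Distinctness:} $L_\alpha\ne L_\beta$ for all but finitely many nonconjugate pairs in $\calS$.
\end{enumerate}
\end{definition}

\begin{theorem}[Doubly transitive Manin--Mumford]\label{thm:main}
Every set satisfying {\rm(DT)} is special.
\end{theorem}

\begin{corollary}\label{cor:triple}
If $\calS$ satisfies {\rm(1)} and {\rm(3)}, and $G_\alpha$ is triply transitive for all but finitely many $\alpha\in\calS$, then $\calS$ is special.
\end{corollary}

Both statements contain the theorem of Bary-Soroker and Kadets. They follow from a classification which holds uniformly in the ground field.

\begin{theorem}\label{thm:conj}\leavevmode
\begin{enumerate}
\item For all $n$ and $D$ there is a constant $C$ with the following property. Let $K\subseteq\C$ be a field, and let $f\in K[x]$ be irreducible with doubly transitive Galois group $G$. If a nonzero $F\in K[T_1,\dots,T_n]$ of degree at most $D$ vanishes at $n$ distinct roots of $f$, then either $\deg f\le C$, or $G$ is affine of dimension at most $C$.
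\item Conversely, for every $k$ there is a $D$ with the following property. For all sufficiently large $p$, every doubly transitive affine group of degree $p^k$ is the Galois group of an irreducible polynomial over a number field $K$, some $2k+1$ distinct roots of which satisfy a nonzero polynomial over $K$ of degree at most $D$.
\end{enumerate}
\end{theorem}

Relations among the roots of a polynomial have a long history, especially linear and multiplicative ones; see \cite{BDS95,Gir99}. Theorem~\ref{thm:conj} puts no condition on the shape or the coefficients of the relation.

\begin{remark}\label{rem:sharp}
Three examples show the limits of Theorem~\ref{thm:main} over $\Q$.

The roots of the polynomials $x^p-2$ satisfy (1) and (3) and have the doubly transitive groups $\AGL_1(p)$. They do not form a special set, since the triples $(\alpha,\zeta_p\alpha,\zeta_p^2\alpha)$ lie on $x_1x_3=x_2^2$. So ``triply'' cannot be replaced by ``doubly'' in Corollary~\ref{cor:triple}.

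For each $m\ge5$, let $\theta_1,\dots,\theta_m$ be the roots of a polynomial with group $S_m$. The numbers $\theta_i+\theta_j$, $i<j$, satisfy (1) and (3), and their groups are primitive and almost simple, of rank three. They give quadruples of distinct conjugates on $x_1+x_2=x_3+x_4$. So double transitivity cannot be replaced by primitivity in Theorem~\ref{thm:main}.

Finally, the pairs $(\theta_1,\theta_1+1)$ show that (3) cannot be dropped.
\end{remark}

\begin{remark}
We use the classification of doubly transitive groups, and hence that of finite simple groups. We give no value for $C$. We also do not determine which of the exceptional groups in Theorem~\ref{thm:conj}(2) admit relations over $K=\Q$ itself.
\end{remark}

The proof takes place in an ultraproduct, where relations of bounded degree become algebraic dependences, as in the work of Bays and Breuillard on Elekes--Szab\'o problems \cite{BB21}. Characteristic zero enters through the isotropic position of Barthe \cite{Bar98} and Forster \cite{For02}. The idea of using such normalizations to bound ranks comes from \cite{BDWY11,DSW14}.

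In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and its consequences from Theorem~\ref{thm:conj}(1). Section~\ref{sec:dep} develops the general tools, and Sections~\ref{sec:line} and~\ref{sec:twisted} treat the groups of Lie rank one. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:conj}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a nonprincipal ultrafilter on $\mathbb N$. An object is \emph{internal} if it is an ultraproduct of objects of the same kind, and \emph{hyperfinite} if these are finite. The words ``finite'' and ``infinite'' have their ordinary meaning. A hyperfinite set carries a uniform probability measure, and \emph{almost all} means all outside an internal set of infinitesimal measure. We use \L o\'s's theorem without comment. We also use \emph{saturation}: if countably many internal sets cover an internal set, then finitely many of them do. A \emph{circuit} is a minimal algebraically dependent set.

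Suppose that $\calS$ satisfies (DT) and is not special. Take a component of the closure of some $B\subseteq\calS^n$ which is not of the required form. Delete the coordinates that are constant on it, and keep one coordinate from each group that agree on it. We obtain a proper irreducible subvariety of an affine space, with a dense set of $\calS$-points, that lies in no hyperplane $x_i=x_j$ or $x_i=c$. It is defined over $\Qbar$, so it lies in a hypersurface defined over $\Q$. By (1), for every $\nu$ this hypersurface contains a point $\alpha^{(\nu)}$ whose coordinates are distinct elements of $\calS$ of degree greater than $\nu$.

The ultraproduct $\alpha$ of these points has distinct coordinates, algebraically dependent over $\Q$. Let $\Gamma$ be the ultraproduct of the Galois groups of the composita of the splitting fields of the coordinates of $\alpha^{(\nu)}$.

\begin{lemma}\label{lem:oneclass}
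The $\Gamma$-orbit of some coordinate of $\alpha$ contains a finite set that is algebraically dependent over $\Q$.
\end{lemma}

\begin{proof}
Let $A$ be a circuit among the coordinates, and let $X_0,\dots,X_s$ be the orbits that meet it. We may assume $s\ge1$. The corresponding splitting fields $L_0,\dots,L_s$ are distinct by (3), and we order them so that $L_0$ has the largest degree. For $j\ge1$ let $N_j$ be the kernel of $\Gamma$ on $X_j$. Since $L_0\not\subseteq L_j$, the group $N_j$ induces a nontrivial normal subgroup of the doubly transitive group on $X_0$. Hence it is transitive on $X_0$.

Let $m>|A|$. Choose $g_{j,1},\dots,g_{j,m}\in N_j$ independently and uniformly, and put
\[
g_{\mathbf a}=g_{1,a_1}\cdots g_{s,a_s},\qquad \mathbf a\in\{1,\dots,m\}^s.
\]
Write $A_0=A\cap X_0$. If $a_j\ne b_j$ and $x,x'\in A_0$, then, conditionally on all choices except $g_{j,a_j}$, the point $g_{\mathbf a}x$ is uniform in $X_0$ and $g_{\mathbf b}x'$ is fixed. So for almost all choices the sets $g_{\mathbf a}A_0$ are pairwise disjoint.

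The action of $g_{\mathbf a}$ on $X_j$ does not depend on $a_j$. Thus the sets $g_{\mathbf a}(A\smallsetminus A_0)$ have at most $|A|m^{s-1}$ elements altogether. Each $g_{\mathbf a}A$ is a circuit, so the union of the sets $g_{\mathbf a}A_0$ has transcendence degree at most
\[
m^s(|A_0|-1)+|A|m^{s-1}<m^s|A_0|.
\]
This union is the required set.
\end{proof}

By the lemma, a fixed nonzero polynomial over $\Q$ vanishes, for infinitely many $\nu$, at distinct conjugates of a coordinate of $\alpha^{(\nu)}$. In view of (2), this contradicts Theorem~\ref{thm:conj}(1). \qed

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
In an affine group with $p$ odd, the stabilizer of $0$ and $v$ fixes $-v$. So a triply transitive affine group of degree greater than $3$ has degree $2^k$, and (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isog}]
By Mazur's theorem \cite[Theorem 4]{Maz78}, the Galois representation on $E_p[p]$ is surjective. In particular $E_p$ has no complex multiplication, so the $p+1$ numbers $j(E_p/C)$ are distinct. Their Galois group is the triply transitive group $\PGL_2(p)$, and Corollary~\ref{cor:triple} applies.
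\end{proof}

\section{Dependent sets of conjugates}\label{sec:dep}

Suppose that Theorem~\ref{thm:conj}(1) fails for some $n$ and $D$. For each $\nu$ choose a counterexample with $C=\nu$, and take the ultraproduct. We obtain fields $K\subset L$, an infinite hyperfinite set of roots $X\subset L$, and a hyperfinite group $G$ of automorphisms of $L/K$ that is doubly transitive on $X$. If $G$ is affine, its dimension is infinite. Some distinct elements of $X$ satisfy a nonzero polynomial $F$ over $K$. We keep this setting until we reach a contradiction in Section~\ref{sec:proof}.

Let $K_0\subseteq K$ be the countable field generated by the coefficients of $F$. Unless another field is named, algebraic dependence is over $K_0$, and $\rk S$ is the transcendence degree of $K_0(S)/K_0$ for finite $S\subset X$. We record three facts.
\begin{itemize}
\item The rank is $G$-invariant.
\item Every $x\in X$ has rank one, since its orbit is infinite.
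\item On a finite set $S$, algebraic dependence is the same as linear dependence of a family of complex vectors. Indeed, take the differentials $dx\in\Omega_{K_0(S)/K_0}$ and embed $K_0(S)$ in $\C$.
\end{itemize}
Changing $n$ if necessary, we fix a circuit $x_1,\dots,x_n\in X$, where $n\ge2$.

\subsection{Isotropic position}

A finite family $(v_b)_{b\in B}$ in $\C^r$ is \emph{balanced} if some random subset of $B$ always indexes a basis and contains each $b$ with probability $r/|B|$. It is \emph{homogeneous} if a group permutes $B$ transitively and preserves linear dependence. A homogeneous spanning family is balanced, as one sees by moving a basis by a random group element.

\begin{lemma}[Barthe, Forster]\label{lem:iso}
For a balanced family there is a Hermitian inner product on $\C^r$ such that the orthogonal projections $\Pi_b$ onto $\C v_b$ satisfy
\[
\tfrac1{2r}I\le\E_b\,\Pi_b\le\tfrac2rI.
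\]
\end{lemma}

\begin{proof}
For $g\in\GL_r(\C)$ put $\Theta(g)=\E_b\log|gv_b|-r^{-1}\log|\det g|$. Averaging Hadamard's inequality over the random basis shows that $\Theta$ is bounded below. Let $\Pi_b$ be the projection onto $\C gv_b$, and let $H$ be Hermitian of norm at most $1$. The function $s\mapsto\Theta(e^{sH}g)$ has derivative $\tr\bigl(H(\E_b\Pi_b-I/r)\bigr)$ at $0$, and its second derivative is at most $2$ everywhere. So if $\Theta(g)\le\inf\Theta+\epsilon^2$, then $\|\E_b\Pi_b-I/r\|\le2\epsilon$. Take $\epsilon=1/(4r)$ and pull back the inner product by $g$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $(v_b)_{b\in B}$ be a finite family of complex vectors, and suppose that each $B'\subseteq B$ spans a space of dimension at least $|B'|/\kappa$. Then there is a positive semidefinite kernel $W\colon B\times B\to[0,1]$ such that
\begin{enumerate}
\item $W(b,b)=1$ and $\sum_{b'}W(b,b')\le4\kappa$ for every $b$;
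\item every dependent set of $n$ elements contains $b\ne b'$ with $W(b,b')\ge n^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\kappa\le|B|$. Put $r=\lfloor|B|/\kappa\rfloor$, and apply a generic linear map to $\C^r$. Dependent sets stay dependent, and each $B'$ now spans a space of dimension at least $r|B'|/|B|$. By Edmonds's theorem \cite{Edm70}, the convex hull of the indicator functions of bases consists of the nonnegative functions of total mass $r$ whose mass on each subset is at most its rank. So the new family is balanced.

Put $W(b,b')=\tr(\Pi_b\Pi_{b'})$, with the projections of Lemma~\ref{lem:iso}. The row sums are at most $2|B|/r\le4\kappa$. The Gram matrix of $n$ dependent unit vectors is singular, so it has an off-diagonal entry of absolute value at least $1/n$. This gives (2).
\end{proof}

We will need the following rank bound, of the type proved in \cite{BDWY11}.

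\begin{corollary}\label{cor:design}
Let $(v_b)_{b\in B}$ be homogeneous. Suppose that some random $n$-tuple in $B$ is always dependent, and that any two of its entries form a uniformly random pair of distinct elements. Then the family spans a space of dimension $r\le8n^4$.
\end{corollary}

\begin{proof}
If $r>0$, the family is balanced in its span, so Lemma~\ref{lem:kernel} applies with $\kappa=|B|/r$. Averaging (2) and using (1) gives $n^{-2}\le4n^2\kappa/(|B|-1)\le8n^2/r$.
\end{proof}

\subsection{Thin flats}

\begin{definition}
A \emph{flat} is an internal injection $e\colon Y\to X$, where $Y$ is a hyperfinite $\F_p$-vector space and every translation of $Y$ is induced by an element of $G$. The prime $p$ may be infinite. The flat is \emph{thin} if there is a finite $d\ge1$ such that
\[
\rk e(S_1+\dots+S_d)\le dN^{d-1}
\]
for all finite $N$ and all $S_1,\dots,S_d\subseteq Y$ with at most $N$ elements each.
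\end{definition}

If $Y$ is infinite, we can choose the $S_i$ so that the $N^d$ sums are distinct. So an infinite thin flat contains finite sets $S$ with $\rk S/|S|$ arbitrarily small, and in particular it contains dependent sets.

Call a subset of an abelian group \emph{thick} if it contains a translate of every finite set. The next lemma is an algebraic counterpart of the repeated use of Cauchy--Schwarz in \cite{Gow01}.

\begin{lemma}\label{lem:grid}
Let $e_1\colon Y\to X$ be a flat and $e_2,\dots,e_n\colon Y\to X$ any maps. Let $\lambda_1,\dots,\lambda_n\colon\calA\to Y$ be homomorphisms from an abelian group, with $\lambda_1(\ker\lambda_i)=Y$ for $i\ge2$. Suppose that $e_1(\lambda_1a)$ is algebraic over $e_2(\lambda_2a),\dots,e_n(\lambda_na)$ for all $a$ in a thick subset of $\calA$. Then $e_1$ is thin.
\end{lemma}

\begin{proof}
Given $S_2,\dots,S_n\subseteq Y$ of size at most $N$, lift $S_i$ along $\lambda_1$ to a set $\tilde S_i\subseteq\ker\lambda_i$ of the same size. Choose $a_0$ so that $a_0+\sum\tilde S_i$ lies in the thick set. On this translate each $\lambda_i$, $i\ge2$, takes at most $N^{n-2}$ values. Hence $\rk e_1(\lambda_1a_0+\sum S_i)\le(n-1)N^{n-2}$. Now translate by $-\lambda_1a_0$.
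\end{proof}

Let $\F$ be an infinite hyperfinite field of order $q$. An internal subgroup $H\le\F^\times$ of index $m\le\log_2q$ is thick in $(\F,+)$. Indeed, by Weil's bound for multiplicative character sums, a set of size $s$ has $q/m^s+O_s(\sqrt q)$ translates in $H$.

\begin{corollary}\label{cor:scalar}
Let $e\colon\F\to X$ be a flat on which $G$ induces multiplication by every element of such a subgroup $H$. If $e(\F)$ contains a dependent set, then $e$ is thin.
\end{corollary}

\begin{proof}
Take a circuit $e(c_1),\dots,e(c_s)$. Apply Lemma~\ref{lem:grid} with $e_i=e$, $\calA=\F^2$, $\lambda_i(a,t)=a+tc_i$, and the thick set $\F\times H$.
\end{proof}

\subsection{Bounded dimension}

\begin{proposition}\label{prop:dim}
A thin flat has finite dimension over $\F_p$.
\end{proposition}

\begin{proof}
Let $e\colon Y\to X$ be thin. Put $N=d+1$, $R=N^d$, $r=8R^4$, and $B=\F_p^r$. We may assume $\dim Y\ge r$. We will bound the number of injective affine maps $B\to Y$ by placing them on varieties of dimension at most $r$ and total degree $p^{O(1)}$.

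\emph{Step 1: finitely many relations.} Let $P\subset\F_p^{dN}$ be the sum of $d$ disjoint sets of $N$ standard basis vectors. Since $|P|=R>dN^{d-1}$, every injective affine image of $P$ in $Y$ is dependent.

For $h\in Y$, the progression $\{0,h,\dots,(R-1)h\}$ is also a sum of $d$ sets of size at most $N$, by base $N$ expansion. So one of its terms is algebraic over the preceding ones. By translation invariance, every $e(y+sh)$ with $s\ge0$ is algebraic over $e(y),\dots,e(y+(R-1)h)$. Applying this in each direction in turn, we find that for all $y,h_0,\dots,h_r\in Y$ the elements $e(y+\sum s_ih_i)$ with $0\le s_i\le2R$ are algebraic over those with $0\le s_i\le R$.

As the characteristic is zero, each of these dependences is witnessed by a polynomial over $K_0$ with nonzero gradient at the point in question. For dependences of the second kind, we can require a nonzero derivative in the variable that is being determined. By saturation, a finite set $\calF$ of polynomials supplies witnesses for all of them.

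We now pass to a factor of the ultraproduct in which these statements hold. Thus $Y$ is finite, $X\subset\C$, and the members of $\calF$ have coefficients in $K$. Implied constants do not depend on the factor.

\emph{Step 2: the cotangent space.} Fix an injective affine map $\iota\colon B\to Y$, and let $\xi=(e(\iota u))_{u\in B}\in\C^B$. Let $\calE$ consist of all polynomials $\Phi(T_{u_1},\dots,T_{u_s})$, with $\Phi\in\calF$ and $u_i\in B$, that vanish at $\xi$. Write $d\calE$ for the span of their differentials at $\xi$, and put $M=\bigl(\bigoplus_u\C\,dT_u\bigr)/d\calE$.

Translations of $B$ act on the coordinates of $\xi$ by Galois automorphisms over $K$. Hence the images of the $dT_u$ in $M$ form a homogeneous family. The image of $P$ under a random injective affine map $\F_p^{dN}\to B$ is dependent in this family, by Step 1. So $\dim M\le r$ by Corollary~\ref{cor:design}.

\emph{Step 3: a small subsystem.} Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $B$, and put
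\[
B(w)=\{s_0w+s_1\epsilon_1+\dots+s_r\epsilon_r:0\le s_i\le R\}.
\]
The points of $B(2w)$ and $B(w+\epsilon_i)$ have the same form, with $0\le s_i\le2R$. So $O(1)$ members of $\calE$ express their differentials in terms of those of the points of $B(w)$. For each $u\in B$ fix a path from $0$ to $u$ consisting of $O(\log p)$ steps $w\mapsto2w$ and $w\mapsto w+\epsilon_i$. Following it, we obtain $\calE_u\subseteq\calE$ of size $O(\log p)$. Modulo $d\calE_u$, both $dT_u$ and the differential of every variable occurring in $\calE_u$ lie in
\[
M_0=\bigoplus_{w\in B(0)}\C\,dT_w.
\]
As $\iota$ varies, there are $|\calF|^{O(\log p)}=p^{O(1)}$ possibilities for each $\calE_u$.

Choose a linear projection $\rho$ onto $M_0$ with $dT_u-\rho(dT_u)\in d\calE_u$ for all $u$. Then $M\cong M_0/\rho(d\calE)$. Pick at most $\dim M_0=O(1)$ members of $\calE$ whose differentials have images spanning $\rho(d\calE)$, and add $\calE_u$ for each variable $T_u$ that occurs in them. Call the resulting system $\calE'$, and let $J\subseteq B$ consist of $B(0)$ and the indices of the variables of $\calE'$. The cotangent space at $\xi|_J$ of the scheme defined by $\calE'$ in $\C^J$ is a quotient of $M_0/\rho(d\calE)$. Hence $\xi|_J$ lies on an irreducible component of dimension at most $r$.

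\emph{Step 4: counting.} There are $p^{O(1)}$ possible systems $\calE'$. Each consists of $O(\log p)$ equations of bounded degree, so by B\'ezout's theorem the degrees of its components add up to at most $p^{O(1)}$. An irreducible variety of dimension at most $r$ and degree $\Delta$ contains at most $\Delta|Y|^r$ points of $e(Y)^J$; this follows by induction on the dimension, slicing along a nonconstant coordinate. Finally, $\xi|_J$ determines $\iota$, because $J$ contains $0,\epsilon_1,\dots,\epsilon_r$. There are at least $2^{-r}|Y|^{r+1}$ choices of $\iota$, so
\[
2^{-r}|Y|^{r+1}\le p^{O(1)}|Y|^r.
\]
Thus $\dim Y=O(1)$.
\end{proof}

\section{The projective line}\label{sec:line}

Infinite thin flats of finite dimension do exist, as the roots of $x^p-2$ show. We now prove that they are incompatible with the inversion of a projective line.

\begin{proposition}\label{prop:line}
Let $\F$ be an infinite hyperfinite field, and let $e\colon\PP^1(\F)\to X$ be an internal injection such that every element of $\PSL_2(\F)$ is induced by an element of $G$. Then the image of $e$ contains no dependent set.
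\end{proposition}

\begin{proof}
Suppose that it contains one, which we may move away from $\infty$. By Corollary~\ref{cor:scalar}, applied to the group of squares, the flat $e|_\F$ is thin. Let $\tilde U\le G$ be the group of elements that act on this flat as translations, and let $K'\supseteq K$ be its fixed field.

\emph{Step 1: a relation for every shift.} We claim that there are finite sets $P,P'\subset\F$ such that $e(P')$ is algebraically independent over $K'$, while $e(P'+h)$ is algebraically dependent over $K'(e(P))$ for every $h\in\F$.

Suppose not. Then, given $P'$ with $e(P')$ independent over $K'$, we can choose $h_1,\dots,h_N$ successively so that $e(P'+\{h_1,\dots,h_N\})$ is independent over $K'$ and has $N|P'|$ elements. We can start with $P'=\{0\}$, since $e(0)$ has an infinite $\tilde U$-orbit. After $d$ rounds we have a sumset of rank $N^d$, which contradicts thinness for $N>d$. This proves the claim.

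For each $h$, let $K_h\subseteq K'$ be generated over $K_0$ by the coefficients of a polynomial that witnesses the dependence. Applying $\tilde U$, we get that
\begin{equation}\label{eq:shift}
e(P'+y+h)\text{ is dependent over }K_h(e(P+y))\qquad\text{for all }y\in\F.
\end{equation}

\emph{Step 2: a hypersurface for every translate.} By thinness there is a set $S=\{s_1,\dots,s_N\}\subset\F$ of some finite size $N$ with $|P|\rk e(S)<N$. Consider the tuples
\[
\gamma=\Bigl(\frac{b^2}{c-s_1},\dots,\frac{b^2}{c-s_N}\Bigr)\in\F^N,\qquad b\in\F^\times,\quad c\in\F\smallsetminus S.
\]
For $w\in P$ the map $s\mapsto w+b^2/(c-s)$ lies in $\PSL_2(\F)$. Therefore $\bigcup_ie(P+\gamma_i)$ is a union of $|P|$ conjugates of $e(S)$, and has rank less than $N$.

Let $z\in\F^N$, and let $K_z$ be the countable field generated by the $K_{z_i}$. By \eqref{eq:shift}, the $N|P'|$ elements
\begin{equation}\label{eq:point}
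e(w+\gamma_i+z_i),\qquad w\in P',\quad 1\le i\le N,
\end{equation}
have transcendence degree less than $N+N(|P'|-1)=N|P'|$ over $K_z$. So they satisfy a nonzero polynomial over $K_z$. By saturation finitely many such polynomials serve all $\gamma$, and we take their product. By saturation again, there is a finite $D'$ such that for every $z$ some nonzero polynomial over $L$ of degree at most $D'$ vanishes at \eqref{eq:point} for all $\gamma$.

\emph{Step 3: equidistribution.} Let $v(y)\in L^r$ be the vector of all monomials of degree at most $D'$ in the elements $e(w+y)$, $w\in P'$. The entries of $v(0)$ are linearly independent over $K'$. Pass to a factor of the ultraproduct where this and the conclusion of Step 2 hold, and where $q=|\F|$ is large in terms of $N$ and $r$.

The vectors $v(y)$ are the conjugates of $v(0)$ over $K'$. So they span $\C^r$ and form a homogeneous family. Let $\Pi_y$ be the projections given by Lemma~\ref{lem:iso}, and put
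\[
A(z)=\Pi_{z_1}\otimes\dots\otimes\Pi_{z_N},\qquad \bar A(z)=\E_{b,c}\,A(z+\gamma).
\]
By Step 2, for fixed $z$ the vectors $\bigotimes_iv(z_i+\gamma_i)$ lie in a hyperplane, so $\bar A(z)$ is singular. On the other hand, $\E_zA(z)\ge(2r)^{-N}I$. In the Hilbert--Schmidt norm we have $\|A(z)\|=1$, so Parseval's identity gives
\[
(2r)^{-2N}\le\E_z\|\bar A(z)-\E A\|^2\le\max_{0\ne\xi\in\F^N}\Bigl|\E_{b,c}\,\psi\Bigl(b^2\sum_i\frac{\xi_i}{c-s_i}\Bigr)\Bigr|^2,
\]
where $\psi$ is a nontrivial additive character of $\F$. The inner sum vanishes for fewer than $N$ values of $c$. For every other $c$, the average over $b$ is $O(q^{-1/2})$ by the bound for quadratic Gauss sums. So the right side is $O_N(1/q)$, a contradiction.
\end{proof}

\section{Unitary, Suzuki, and Ree groups}\label{sec:twisted}

In this section the socle of $G$ is $\PSU_3(q)$, $\Sz(q)$, or ${}^2G_2(q)$, in its doubly transitive action. We recall the standard description; see \cite[Chapter 13]{Car72} and \cite[Chapters 3 and 4]{Wil09}. We have $X=U\cup\{\infty\}$, where $U\le G$ acts on itself by left multiplication. The stabilizer of $\infty$ and $1$ contains automorphisms $\delta_t$ of $U$, for $t$ in a subgroup $H\le\F^\times$ of index at most $3$. The data are as follows.
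\begin{itemize}
\item For $\PSU_3(q)$, we have $\F=\F_{q^2}$, $\theta=q$, $\ell=2$, and $U=\{(a,b)\in\F^2:b+b^\theta+a^{1+\theta}=0\}$.
\item For $\Sz(q)$, we have $\F=\F_q$, $\theta=\sqrt{2q}$, $\ell=2$, $U=\F^2$, and $H=\F^\times$.
\item For ${}^2G_2(q)$, we have $\F=\F_q$, $\theta=\sqrt{3q}$, $\ell=3$, $U=\F^3$, and $H=\F^\times$.
\end{itemize}
On the first two coordinates,
\[
(a,b)(a',b')=(a+a',\,b+b'\pm aa'^\theta),\qquad \delta_t(a,b)=(ta,t^{1+\theta}b).
\]
When $\ell=3$, the map $\delta_t$ multiplies the third coordinate by $t^{2+\theta}$. The elements with all coordinates zero except the last form a central subgroup $Z$, and multiplying by such an element adds to the last coordinate. We write $Z$ additively. Thus $\delta_t$ acts on $Z$ as multiplication by $t^{\ell-1+\theta}$.

We will move the dependence into $Z$ by comparing two bounds for a positive definite function. Call a family in an abelian group \emph{dissociated} if no nontrivial combination with coefficients $0,\pm1$ vanishes. The following is a form of the inequality of Rudin and Chang \cite{Cha02}.

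\begin{lemma}\label{lem:riesz}
Let $\phi\colon Z\to[0,1]$ be finitely supported and positive definite, with $\phi(0)=1$. If $z_1,\dots,z_s$ are dissociated and $c=\frac1s\sum\phi(z_i)$, then $\sum_{z\in Z}\phi(z)\ge e^{c^2s/2}$.
\end{lemma}

\begin{proof}
The Fourier transform $\hat\phi$ is a probability density on the dual group, bounded by $\sum\phi$. Use Jensen's inequality, then the bound $e^{cx}\le\cosh c+x\sinh c$ for $|x|\le1$, and then dissociativity:
\[
e^{c^2s}\le\int\prod_ie^{c\operatorname{Re}\chi(z_i)}\hat\phi(\chi)\,d\chi\le(\cosh c)^s\sum\phi\le e^{c^2s/2}\sum\phi.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:descent}
The subset $Z$ of $X$ contains a dependent set.
\end{proposition}

\begin{proof}
Suppose not. Then no coset of $Z$ contains a dependent set. Let $m$ be a large finite integer. Implied constants depend only on $n$.

\emph{Step 1: generic parameters.} For a map $\gamma\colon\F\to U$, put $\partial_h\gamma(t)=\gamma(t)^{-1}\gamma(t+h)$. For $w\in U$ let $\gamma_w(t)=\delta_t(w)$, defined by the formulas above for all $t\in\F$. Then $\partial_{h_\ell}\cdots\partial_{h_1}\gamma_w$ takes values in $Z$. For $\ell=2$ this holds because $\gamma_w$ is additive modulo $Z$. For $\ell=3$, modulo $Z$, the first difference has constant first coordinate and a second coordinate that is additive in $t$ up to a constant, so the second difference is constant.

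Replacing $w$ by $w\zeta$, with $\zeta\in Z$, adds $\Delta(h_1,\dots,h_\ell)\zeta$ to this $\ell$-th difference, where
\[
\Delta(h_1,\dots,h_\ell)=(\ell-1)!\sum_ih_i^\theta\prod_{j\ne i}h_j
\]
is the $\ell$-th difference of $t^{\ell-1+\theta}$. Note that $(\ell-1)!\ne0$ in $\F$.

Choose $E_1,\dots,E_\ell\subset\F$, each of size $m$, so that for every $\mathbf t'\in\prod E_i$ the family
\[
\Delta(t_1-t_1',\dots,t_\ell-t_\ell'),\qquad t_i\in E_i\smallsetminus\{t_i'\},
\]
is dissociated. Almost all choices work, because each of the finitely many combinations is a nonzero polynomial of degree $O(|\F|^{1/2})$ in the independent differences $t_i-t_i'$. Since $H$ is thick, there is a $t_0$ with $\mathcal T=t_0+E_1+\dots+E_\ell\subseteq H$. For $\mathbf t,\mathbf t'\in\prod E_i$ put
\[
z_w(\mathbf t,\mathbf t')=\partial_{t_\ell-t_\ell'}\cdots\partial_{t_1-t_1'}\gamma_w(t_0+t_1'+\dots+t_\ell')\in Z.
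\]
Call $w$ \emph{good} if, for every $\mathbf t'$, the $(m-1)^\ell$ elements $z_w(\mathbf t,\mathbf t')$ with $t_i\ne t_i'$ for all $i$ are dissociated. Each nontrivial combination vanishes for at most one $w$ in each coset of $Z$, so almost all $w$ are good.

By double transitivity, a random $g\in G$ sends any two points of our circuit to a uniformly random pair of distinct points. Hence we may assume that $x_1,\dots,x_n\in U$ and that $x_i^{-1}x_j$ is good for all $i\ne j$.

\emph{Step 2: an almost invariant measure.} Let $\Sigma=\{\delta_t(x_i):t\in\mathcal T,\ 1\le i\le n\}$. We construct a finitely supported probability measure $\mu$ on $U$, whose support meets $\kappa\le\exp(O(m^{\ell-1}))$ cosets of $Z$, such that
\begin{equation}\label{eq:reiter}
\sum_u|\mu(u)-\mu(u\sigma)|\le\frac1{2n}\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
We first find such a measure $\bar\mu$ on $U/Z$, with error at most $1/(4n)$.

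If $\ell=2$, then $U/Z$ is abelian, and each element of $\Sigma$ maps to a sum of three elements of a fixed set of size $O(m)$. Let $\bar\mu$ be the convolution, over all $a$ in this set, of the laws of $sa$ with $s$ uniform in $\{1,\dots,24n\}$.

If $\ell=3$, the characteristic is $3$. In the subgroup of $U/Z$ generated by $\Sigma$, the first coordinates lie in an $\F_3$-space of dimension $O(m)$ and the second coordinates in one of dimension $O(m^2)$. Let $\bar\mu$ be uniform on this subgroup.

Now choose a section $\tau\colon U/Z\to U$, and put $\mu(\tau(\bar u)\zeta)=\bar\mu(\bar u)\mu_Z(\zeta)$. Here $\mu_Z$ is a finitely supported probability measure on the abelian group $Z$ that is invariant, up to $1/(4n)$ in $\ell^1$, under the finitely many elements $\tau(\bar u\bar\sigma)^{-1}\tau(\bar u)\sigma$ with $\bar\mu(\bar u)>0$ and $\sigma\in\Sigma$. This gives \eqref{eq:reiter}.

\emph{Step 3: the upper bound.} Each subset $B'$ of the support of $\mu$ has at least $|B'|/\kappa$ elements in one coset of $Z$, so $\rk B'\ge|B'|/\kappa$. Let $W$ be the kernel given by Lemma~\ref{lem:kernel}, and define
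\[
\phi(g)=\sum_{u\in U}\sqrt{\mu(u)\mu(ug)}\;W(u,ug).
\]
Writing $W(u,u')=\langle\omega_u,\omega_{u'}\rangle$ with unit vectors $\omega_u$, we see that $\phi$ is the matrix coefficient of the unit vector $u\mapsto\sqrt{\mu(u)}\,\omega_u$ under right translation. So $\phi$ is positive definite, nonnegative, and finitely supported, with $\phi(1)=1$. Moreover,
\begin{equation}\label{eq:upper}
\sum_g\phi(g)\le\sum_{u,u'}\frac{\mu(u)+\mu(u')}2\,W(u,u')\le4\kappa\le\exp(O(m^{\ell-1})).
\end{equation}

\emph{Step 4: the lower bound.} For $t\in\mathcal T$ and $u\in U$, the points $u\delta_t(x_1),\dots,u\delta_t(x_n)$ form a circuit. By Lemma~\ref{lem:kernel}(2) and \eqref{eq:reiter},
\[
\sum_{i\ne j}\phi\bigl(\delta_t(x_i^{-1}x_j)\bigr)\ge n^{-2}\sum_u\min_i\mu(u\delta_t(x_i))\ge\frac1{2n^2}.
\]
So some good $w$ satisfies $\E_{\mathbf t}\,\phi(\gamma_w(t_0+t_1+\dots+t_\ell))\ge c$, where $c=1/(2n^4)$.

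For independent, identically distributed $g,g'\in U$, the Cauchy--Schwarz inequality gives $(\E\phi(g))^2\le\E\phi(g'^{-1}g)$. Applying this in the variables $t_1,\dots,t_\ell$ in turn, we get
\[
\E_{\mathbf t,\mathbf t'}\,\phi(z_w(\mathbf t,\mathbf t'))\ge c^{2^\ell}.
\]
Fix $\mathbf t'$ for which the average over $\mathbf t$ is at least $c^{2^\ell}$, and discard the $\mathbf t$ with $t_i=t_i'$ for some $i$. We are left with $(m-1)^\ell$ dissociated elements of $Z$, on which $\phi$ has average at least $c^{2^\ell}-\ell/m$. By Lemma~\ref{lem:riesz}, for large $m$ we have $\sum\phi\ge\exp(c'm^\ell)$, where $c'>0$ depends only on $n$. This contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:conj}}\label{sec:proof}

We use the classification of finite doubly transitive groups; see \cite[\S\S7.3--7.4]{Cam99} and, for the affine case, \cite[Appendix 1]{Lie87}. Apart from finitely many groups, there are two possibilities.
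\begin{enumerate}
\item The socle is $A_m$ in its natural action; or $\PSL_m(q)$ on the points of a projective space; or $\Sp_{2m}(2)$ on the quadratic forms of one type that polarize to the symplectic form; or one of the groups of Section~\ref{sec:twisted}.
\item The group is $V\rtimes G_0$ with $V=\F_p^k$. Either $G_0\le\Gamma\mathrm L_1(p^k)$, or $G_0$ contains, in its natural action on $V$, one of $\SL_a(q)$ with $a\ge2$, $\Sp_{2a}(q)$, or $G_2(q)$ with $q$ even and $V=\F_q^6$.
\end{enumerate}
Since $X$ is infinite, $G$ is an ultraproduct of groups from one of these families. We rule them out one at a time.

\subsection{Almost simple groups}\leavevmode

\emph{Alternating groups.} The orbit of $x_1$ under the pointwise stabilizer of $x_2,\dots,x_n$ is infinite. So $x_1$ is not algebraic over these points, a contradiction.

\emph{Linear groups.} Let $X=\PP(V)$ with $V=\F_q^m$. The case $m=2$ is Proposition~\ref{prop:line}, so let $m\ge3$. Write $x_i=\langle v_i\rangle$, and let $Y$ be an internal subspace that meets each plane $\langle v_1,v_i\rangle$ trivially. For $N\in\calA=\Hom(V/Y,Y)$ we have $1+N\in\SL(V)$. Lemma~\ref{lem:grid}, with $\lambda_i(N)=Nv_i$ and $e_i(y)=\langle v_i+y\rangle$, shows that $e_1$ is a thin flat.

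If $m$ is infinite, take $Y$ complementary to the span of the $v_i$. This contradicts Proposition~\ref{prop:dim}. If $m$ is finite, then $q$ is infinite and we can take $Y$ one-dimensional over $\F_q$. Then the projective line $\PP(\langle v_1\rangle+Y)$ contains a dependent set, contradicting Proposition~\ref{prop:line}.

\emph{Symplectic groups.} Here $m$ is infinite. Choose a form $Q\in X$ different from the $x_i$. The other elements of $X$ are the forms $Q_v=Q+\langle v,\cdot\rangle$ with $v\ne0$ and $Q(v)=0$, and this labelling is $\mathrm O(Q)$-equivariant. Write $x_i=Q_{v_i}$, and let $V_0$ be the span of the $v_i$. Choose an internal totally singular subspace $Y$ of infinite dimension that is orthogonal to $V_0$ and meets it trivially.

For $N\in\calA=\Hom(V_0,Y)$, the map $v+y\mapsto v+Nv+y$ is an isometry of $V_0\oplus Y$. By Witt's theorem it extends to an element of $\mathrm O(Q)\le G$. Distinct nonzero vectors over $\F_2$ are linearly independent, so Lemma~\ref{lem:grid} applies with $\lambda_i(N)=Nv_i$ and $e_i(y)=Q_{v_i+y}$. This contradicts Proposition~\ref{prop:dim}.

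\emph{Unitary, Suzuki, and Ree groups.} By Proposition~\ref{prop:descent}, $Z$ contains a dependent set. In the unitary case, $Z\cup\{\infty\}$ is the set of isotropic points of a nondegenerate two-dimensional subspace. On it $\mathrm{SU}_2(q)$ acts as $\PSL_2(q)$ acts on the projective line, and we contradict Proposition~\ref{prop:line}.

In the other two cases $t\mapsto t^{\ell-1+\theta}$ permutes $\F^\times$. Indeed, modulo $q-1$ we have $(1+\theta)(\theta-1)\equiv1$ for $\Sz(q)$, and $(2+\theta)(2-\theta)\equiv1$ for ${}^2G_2(q)$. So $Z\cong\F$ is thin by Corollary~\ref{cor:scalar}. Its dimension over $\F_2$ or $\F_3$ is infinite, contradicting Proposition~\ref{prop:dim}.

\subsection{Affine groups}

Now $X=V$ has infinite dimension $k$ over $\F_p$.

Suppose first that $G_0\le\Gamma\mathrm L_1(q)$ with $q=p^k$. Since $|G_0|\ge q-1$, the group $G_0\cap\F_q^\times$ has index at most $k\le\log_2q$ in $\F_q^\times$. Corollary~\ref{cor:scalar} shows that $V$ is thin, contradicting Proposition~\ref{prop:dim}.

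In the remaining cases we exhibit a subspace $Y\subset V$ of infinite dimension over $\F_p$, and an additive group $\calN\le\Hom(V/Y,Y)$, such that $1+\calN\subseteq G_0$ and $\calN w=Y$ for almost all $w\in V$.

For $\SL_a(q)$, take $Y$ of dimension $\lfloor a/2\rfloor$ over $\F_q$ and all of $\Hom_{\F_q}(V/Y,Y)$. For $\Sp_{2a}(q)$, take $Y$ Lagrangian and let $\calN$ be the group of symmetric matrices. In both cases $\calN w=Y$ for all $w\notin Y$.

For $G_2(q)$, the weights of $V$ are the short roots $\pm\omega_1,\pm\omega_2,\pm\omega_3$, numbered so that $\omega_1=\omega_2+\omega_3$. Let $Y$ be the sum of the weight spaces of $\omega_1,\omega_2,\omega_3$. The root subgroups of $\omega_1$, $\omega_1+\omega_2$, and $\omega_1+\omega_3$ generate the group $1+\calN$, where, in bases of weight vectors for $V/Y$ and $Y$,
\[
\calN=\left\{\begin{pmatrix}t^2&a&b\\a&0&t\\b&t&0\end{pmatrix}:t,a,b\in\F_q\right\}.
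\]
This is an additive group because $q$ is even. Let $w$ have coordinates $(w_1,w_2,w_3)$ in $V/Y$, with $w_1\ne0$. If such a matrix kills $w$, then $a=tw_3/w_1$ and $b=tw_2/w_1$. The first row then gives $t^2w_1=0$, so the matrix is zero. By counting, $\calN w=Y$.

Since $G_0$ is transitive on nonzero vectors, after applying a random element of $G_0$ we may assume that $\calN(x_1-x_i)=Y$ for all $i\ge2$. The maps $v\mapsto v+Nv+y$, for $(y,N)\in\calA=Y\times\calN$, belong to $G$. Lemma~\ref{lem:grid}, with $\lambda_i(y,N)=y+Nx_i$ and $e_i(y)=x_i+y$, shows that $x_1+Y$ is a thin flat. This contradicts Proposition~\ref{prop:dim} and proves Theorem~\ref{thm:conj}(1). \qed

\subsection{Division points}

It remains to prove Theorem~\ref{thm:conj}(2). By \cite{Hal11} and its appendix, there is a $k$-dimensional Jacobian $A$ over a number field $K_1$ whose mod $p$ Galois image contains $\Sp_{2k}(p)$ for all large $p$. This property persists under a fixed finite extension of $K_1$, so we may assume that there is a point $P\in A(K_1)$ of infinite order. By the Mordell--Weil theorem, $P\notin pA(K_1)$ for large $p$.

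The Galois group $\Gamma$ of the set $\{Q:pQ=P\}$ acts on it by affine maps. By irreducibility of $A[p]$, the translations in $\Gamma$ form either the zero group or all of $A[p]$. In the first case the element of $\Gamma$ with linear part $-1$ is central and has a unique fixed point. That point would be $K_1$-rational, which is impossible. So $\Gamma$ contains $A[p]\rtimes\Sp_{2k}(p)$, where we take one division point $Q$ as the origin.

Let $V\subset A[p]$ be Lagrangian. A Levi subgroup of its stabilizer gives a copy of $\AGL_k(p)$ in $\Gamma$, acting naturally on $Q+V$. Given a doubly transitive affine group $G$ in this copy, let $K$ be its fixed field. Then $Q+V$ is a Galois orbit over $K$, with group $G$.

Fix a projective embedding of $A$ over $K_1$, independent of $p$. Some ratio $\varphi$ of two homogeneous coordinates is defined and nonconstant on $Q+V$. Since $G$ is primitive, $\varphi$ is injective there. So $\varphi(Q+V)$ is the set of roots of an irreducible polynomial over $K$ with group $G$. For $0\ne T\in V$ and $p>2k$, the roots
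\[
\varphi(Q),\ \varphi(Q+T),\ \dots,\ \varphi(Q+2kT)
\]
are distinct. This tuple lies in the image of the rational map $A\times A\dashrightarrow\Aff^{2k+1}$ given by the same formula. As $\dim(A\times A)=2k$, that image lies in a hypersurface over $K_1$ which depends only on $\varphi$. There are finitely many choices of $\varphi$, so the degree of the hypersurface is bounded independently of $p$ and $G$. \qed

\end{document}
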